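\documentclass[11pt]{amsart}
\usepackage{amsfonts, amssymb, amsmath}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Qpbar}{\overline{\mathbb{Q}}_{p}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\iso}{\xrightarrow{\sim}}

\newtheorem{theo}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemm}[subsubsection]{Lemma}
\newtheorem{coro}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[subsubsection]{Definition}
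\newtheorem{rema}[subsubsection]{Remark}
\newtheorem{nota}[subsubsection]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Minimal slopes and a left inverse of Frobenius]{Minimal slopes of $F$-isocrystals and a left inverse of Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\calE_0^\dagger$ be an irreducible overconvergent $F$-isocrystal on a smooth geometrically connected variety $X_0$ over a finite field. Ambrosi and D'Addezio proved that $\calE_0^\dagger$ is constant of rank $1$ as soon as one of its convergent subobjects of minimal slope maps non-trivially to the isocrystal $\calO_{X_0}$. We give a short proof of this theorem. We extend the given map to an arbitrary linear form, and we make this form overconvergent by iterating a left inverse of Frobenius. This rests on one elementary estimate for power series, valid in every dimension. The same estimate gives new proofs of Kedlaya's minimal slope conjecture over finite fields and of the theorem of Ambrosi and D'Addezio on maximal tori.
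\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Subobjects of minimal slope}
Let $X_0$ be a smooth geometrically connected variety over a finite field $\Fq$ of characteristic $p$. An overconvergent $F$-isocrystal $\calE_0^\dagger$ on $X_0$ has an underlying convergent $F$-isocrystal $\calE_0$, and the latter usually has more subobjects. Over a dense open of $X_0$ it is filtered by slopes, and this filtration can be non-trivial even if $\calE_0^\dagger$ is irreducible. Kedlaya conjectured in \cite[Remark 5.14]{Ked22} that an irreducible $\calE_0^\dagger$ is determined by the first step of the filtration. The first result in this direction was the following theorem of Ambrosi and D'Addezio, \cite[Theorem 1.1.1]{AD}.

\begin{theo}[Theorem \ref{main:t}]\label{intro-main:t}
Let $\calE_0^\dagger$ be an irreducible $\Qpbar$-linear overconvergent $F$-isocrystal on $X_0$, and let $\calF_0\subseteq\calE_0$ be a subobject of minimal slope. Suppose that, after forgetting the Frobenius structure, there is a non-zero morphism from $\calF_0$ to $\calO_{X_0}$. Then $\calE_0^\dagger$ has rank $1$, and its underlying overconvergent isocrystal is isomorphic to $\calO_{X_0}^\dagger$.
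\end{theo}

They deduce from it that an abelian variety over a finitely generated extension $k$ of $\overline{\mathbb F}_p$, with trivial $k/\overline{\mathbb F}_p$-trace, has finitely many torsion points over the perfect closure of $k$, \cite[\S 4]{AD}. The aim of this article is to give a simpler proof of Theorem \ref{intro-main:t}.

We know of three earlier proofs. The one in \cite{AD} compares the monodromy groups of $\calE_0$ and $\calE_0^\dagger$ through Frobenius tori. It uses companions, hence the Langlands correspondence, together with class field theory, Kedlaya's full faithfulness theorem \cite{Ked04} and Tsuzuki's theorem on unit-root objects. The other two establish Kedlaya's conjecture itself. Tsuzuki \cite{Tsu23} treats curves using the reverse slope filtration of de Jong \cite{dJ98} and a new global filtration, and he reaches higher dimensions over finite fields with the Lefschetz theorem of Abe--Esnault and the \v{C}ebotarev theorem. D'Addezio \cite{Dad23} works over any perfect field (see also the survey \cite{Dad26}). He avoids Tsuzuki's global filtration, but he still needs the local theory on curves, followed by a new Lefschetz theorem.

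Our proof uses none of these tools, nor even the slope filtration. Besides the description of $F$-isocrystals as modules with connection, it relies on three standard facts: the Dieudonn\'e--Manin classification, the existence of a dense open of $X_0$ which is finite \'etale over an affine space, and the invariance of morphisms and subobjects of overconvergent isocrystals under restriction to a dense open.

\subsection{Averaging over Frobenius}
Let $R$ be the Tate algebra in $t_1,\dots,t_d$ and let $R^\dagger\subseteq R$ be the subring of overconvergent series. The Frobenius lift $\sigma:t_i\mapsto t_i^q$ has the left inverse
$$\psi\Big(\sum a_ut^u\Big)=\sum a_{qu}t^u.$$
Let $(M^\dagger,\varphi)$ be a Frobenius module over $R^\dagger$ and put $M:=M^\dagger\otimes_{R^\dagger}R$. Our fundamental result involves no connection.

\begin{prop}[Proposition \ref{limit:p}]\label{intro-limit:p}
Suppose that the generic slopes of $M^\dagger$ are non-negative. For every linear form $\lambda:M\to R$, the sequence of linear forms $\psi^k\circ\lambda\circ\varphi^k$ has a subsequence which converges to a form sending $M^\dagger$ into $R^\dagger$.
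\end{prop}

To deduce Theorem \ref{intro-main:t}, assume for simplicity that $X_0$ is an affine space. After a twist, we have a non-zero morphism $f:\calF_0\to\calO_{X_0}$ which commutes with Frobenius, so that the minimal slope is $0$. Extend $f$ to any linear form $\lambda$ on the module of $\calE_0$. Since $\psi\circ\sigma$ is the identity, all the forms $\psi^k\circ\lambda\circ\varphi^k$ extend $f$ as well. Hence $f$ has an overconvergent extension $g$. The derivatives of $g$ are overconvergent forms which vanish on $\calF_0$, and by irreducibility such forms are zero. Thus $g$ is horizontal, and it is the required isomorphism.

\begin{rema}
The operator $\psi$, and the principle that it improves convergence, are due to Dwork \cite{Dwo60} (see also \cite{Mon71}). The closest precedent of Proposition \ref{intro-limit:p} known to us is the overconvergence of the $\psi$-invariants of an \'etale $(\varphi,\Gamma)$-module, proven by Cherbonnier and Colmez in \cite{CC99}. The injectivity in the last step (Lemma \ref{perp:l}) is essentially Tsuzuki's observation that irreducible objects are \textit{saturated}, \cite{Tsu23}, and injections of this kind appear already in \cite{dJ98}. The reduction to affine space is a method of Kedlaya, also used in \cite{Dad23}. What seems to be new is the use of $\psi$ to construct the extension $g$.
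\end{rema}

\subsection{Kedlaya's conjecture and monodromy groups}
One may multiply $\lambda\circ\varphi^k$ by a suitable monomial before applying $\psi^k$. With this small change, the argument recovers over finite fields the stronger results of \cite{Tsu23} and \cite{Dad23} on subobjects of minimal slope (Theorem \ref{hull:t} and Corollary \ref{kedlaya:c}). As a consequence, we obtain without companions the theorem of \cite{AD} that the convergent monodromy group contains a maximal torus of the overconvergent one (Theorem \ref{tori:t}).

\subsection{Organization of the paper}
In \S\ref{forms:s} we prove Proposition \ref{intro-limit:p}, and in \S\ref{main:s} we deduce Theorem \ref{intro-main:t}. The further applications are in \S\ref{further:s}, which is not needed for the main theorem.

\subsection{Notation}
\subsubsection{}
We put $W:=W(\Fq)$ and $K:=W[1/p]\subseteq\Qpbar$. Throughout, $X_0$ is a smooth geometrically connected variety of dimension $d$ over $\Fq$, and $F$ is its $q$-power Frobenius. As in \cite{AD}, the categories of $\Qpbar$-linear ($F$-)isocrystals are the $2$-inductive limits of the categories of objects with $L$-structure, where $L\subseteq \Qpbar$ runs over the finite extensions of $K$. They are Tannakian categories over $\Qpbar$.

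\subsubsection{}
If $\calE_0^\dagger$ is an overconvergent $F$-isocrystal, we drop the symbol $\dagger$ to pass to the convergent category, and we drop the subscript $0$ to forget the Frobenius structure. A \textit{twist} of $\calE_0^\dagger$ is obtained by multiplying the Frobenius structure by an element of $\Qpbar^\times$. Twisting preserves subobjects and shifts all the slopes by the same number. A subobject $\calF_0\subseteq\calE_0$ is \textit{of minimal slope} if all its generic slopes are equal to the least generic slope of $\calE_0$.

\section{Linear forms on Frobenius modules}\label{forms:s}

\subsection{Review of Frobenius modules}

\begin{nota}
For a series $a=\sum_{u\in\N^d}a_ut^u\in K[[t_1,\dots,t_d]]$ and a real number $\rho\geq1$, we put
$$|a|_\rho:=\sup_u|a_u|\,\rho^{u_1+\dots+u_d}\in[0,\infty],\qquad |a|:=|a|_1.$$
This is a non-decreasing function of $\rho$. Let $R$ be the ring of series whose coefficients tend to $0$, with the topology defined by $|\cdot|$. Let $R^\dagger\subseteq R$ be the ring of series such that $|a|_\rho<\infty$ for some $\rho>1$. Both rings are preserved by the $K$-linear maps
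$$\sigma(a):=\sum_u a_ut^{qu},\qquad \psi(a):=\sum_u a_{qu}t^u.$$
We apply $\sigma$ and $\psi$ to matrices entry by entry, and the norm of a matrix is the maximum of the norms of its entries.
\end{nota}

Comparing coefficients, one finds
\begin{equation}\label{proj:e}
\psi(b\,\sigma(a))=\psi(b)\,a,\qquad \psi(\sigma(a))=a,
\end{equation}
\begin{equation}\label{norms:e}
|ab|_\rho\leq|a|_\rho|b|_\rho,\qquad |\sigma(a)|_{\rho^{1/q}}=|a|_\rho,\qquad |\psi(a)|_\rho\leq|a|_{\rho^{1/q}},
\end{equation}
and, since $q\geq 2$,
\begin{equation}\label{convex:e}
|a|_{\rho^{1/q}}^2\leq|a|\,|a|_\rho.
\end{equation}

\begin{defi}
A \textit{Frobenius module} over $R^\dagger$ or over $R$ is a finite projective module with a $\sigma$-linear endomorphism $\varphi$ whose linearisation is bijective. If $M^\dagger$ is a Frobenius module over $R^\dagger$, we write $M:=M^\dagger\otimes_{R^\dagger}R$. An $R$-linear form $M\to R$ is \textit{overconvergent} if it sends $M^\dagger$ into $R^\dagger$.
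\end{defi}

\subsubsection{}\label{slopes:ss}
Let $\Omega$ be an algebraic closure of $\Fq(t_1,\dots,t_d)$ and put $K(\Omega):=W(\Omega)[1/p]$. Sending each $t_i$ to its Teichm\"uller lift defines a homomorphism $R\to K(\Omega)$. It is isometric, because the induced map between the unit balls is injective modulo $p$. The lift to $K(\Omega)$ of the $q$-power Frobenius extends $\sigma$, and we denote it by the same letter.

Let $M$ be a Frobenius module over $R$. By the Dieudonn\'e--Manin classification (see \cite[\S 1.3]{Kat79}), the vector space $M_\Omega:=M\otimes_RK(\Omega)$ has a basis $e_1,\dots,e_n$ such that
$$\varphi^s(e_i)=p^{m_i}e_i$$
for some integers $s\geq 1$ and $m_1,\dots,m_n$. Up to a positive normalising factor, the numbers $m_i/s$ are the \textit{generic slopes} of $M$. If they are non-negative, then $\varphi^s$ preserves the $W(\Omega)$-lattice spanned by the $e_i$. In that case, for every $x\in M$ the sequence $(\varphi^k(x))_{k\geq 0}$ is bounded in $M_\Omega$.

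\subsection{The fundamental estimate}
For $\rho>1$ and $k\geq 0$ we write $\rho_k:=\rho^{1/q^k}$. We first show that a bound for the iterates of Frobenius on the unit polydisc gives a bound for the $k$-th iterate on the polydisc of radius $\rho_k$, uniformly in $k$.

\begin{lemm}\label{estimate:l}
Let $B$ be a square matrix over $R^\dagger$, and put $B_0:=1$ and $B_{k+1}:=B_k\,\sigma^k(B)$. If the sequence $|B_k|$ is bounded, then for some $\rho>1$ the sequence $|B_k|_{\rho_k}$ is bounded.
\end{lemm}
\begin{proof}
Choose $\rho>1$ and $C\geq1$ such that $|B|_\rho\leq C$ and $|B_k|\leq C$ for all $k$. We show by induction that $|B_k|_{\rho_k}\leq C^3$. This is clear for $k=0$. If it holds for $k$, then \eqref{norms:e} and \eqref{convex:e} give
\[
|B_{k+1}|_{\rho_{k+1}}\leq|B_k|_{\rho_{k+1}}\,|\sigma^k(B)|_{\rho_k}\leq\big(|B_k|\,|B_k|_{\rho_k}\big)^{1/2}\,|B|_\rho\leq C^3.\qedhere
\]
\end{proof}

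For the main theorem we need the next result only when $\tau_k=1$ for all $k$.

\begin{prop}\label{limit:p}
Let $M^\dagger$ be a Frobenius module over $R^\dagger$ with non-negative generic slopes, and let $\lambda:M\to R$ be an $R$-linear form. For $k\geq1$, let $\tau_k$ be a monomial $t^u$ of degree at most $dq^k$ and put
$$\lambda_k(x):=\psi^k\big(\tau_k\,\lambda(\varphi^k(x))\big)\qquad(x\in M).$$
Then every subsequence of $(\lambda_k)$ has a further subsequence which converges pointwise to an overconvergent linear form.
\end{prop}
\begin{proof}
Write $M^\dagger$ as a direct summand of $(R^\dagger)^r$ and extend $\varphi$ and $\lambda$ by zero on a complement. Then $\lambda$ is a row vector over $R$, and $\varphi(x)=B\sigma(x)$ for a matrix $B$ over $R^\dagger$ whose columns lie in $M^\dagger$. With the notation of Lemma \ref{estimate:l}, we have $\varphi^k(x)=B_k\sigma^k(x)$. Hence, by \eqref{proj:e}, $\lambda_k$ is the linear form given by the row vector $\psi^k(\tau_k\lambda B_k)$.

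The columns of $B_k$ are the images under $\varphi^{k-1}$ of those of $B$, so the sequence $|B_k|$ is bounded by \S\ref{slopes:ss}. By Lemma \ref{estimate:l}, there are $\rho>1$ and $D>0$ such that $|B_k|\leq|B_k|_{\rho_k}\leq D$ for all $k$. Let $\ell_k$ be obtained from $\lambda$ by discarding the terms of degree greater than $q^k$, and put
$$\mu_k:=\psi^k(\tau_k\ell_kB_k).$$
The entries of $\tau_k\ell_k$ have degree at most $(d+1)q^k$, so that $|\tau_k\ell_k|_{\rho_k}\leq\rho^{d+1}|\lambda|$. By \eqref{norms:e}, we get
$$|\mu_k|_\rho\leq\rho^{d+1}|\lambda|\,D\qquad\text{and}\qquad|\lambda_k-\mu_k|\leq|\lambda-\ell_k|\,D\longrightarrow0.$$

Since $K$ is locally compact, a diagonal argument extracts from any subsequence of $(\mu_k)$ a further one which converges coefficient by coefficient. Its limit $\mu$ satisfies $|\mu|_\rho\leq\rho^{d+1}|\lambda|D$, hence it has entries in $R^\dagger$. As $\rho>1$, the first inequality also shows that the coefficients of $\mu_k$ tend to $0$ uniformly in $k$. Therefore, along the subsequence, $|\mu_k-\mu|\to0$, and then $|\lambda_k-\mu|\to0$.
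\end{proof}

\begin{coro}\label{extension:c}
Let $M^\dagger$ be a Frobenius module over $R^\dagger$ with non-negative generic slopes, and let $N\subseteq M$ be a $\varphi$-stable submodule such that $M/N$ is projective. Every linear form $f:N\to R$ with $f\circ\varphi=\sigma\circ f$ extends to an overconvergent linear form on $M$.
\end{coro}
\begin{proof}
As $M/N$ is projective, $f$ extends to a linear form $\lambda:M\to R$. For $x\in N$ we have
$$\psi^k\big(\lambda(\varphi^k(x))\big)=\psi^k\big(\sigma^k(f(x))\big)=f(x).$$
Thus the limit given by Proposition \ref{limit:p}, with $\tau_k=1$, extends $f$.
\end{proof}

\section{The theorem of Ambrosi and D'Addezio}\label{main:s}

\subsection{Review of isocrystals}
We recall how to pass from $F$-isocrystals on $X_0$ to Frobenius modules over $R^\dagger$. We use two results of Kedlaya, neither of which involves Frobenius structures or slopes.

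\begin{theo}[{\cite[Theorem 2]{Ked05}}]\label{cover:t}
Some dense open $U_0\subseteq X_0$ admits a finite \'etale morphism to $\Aff^d_{\Fq}$.
\end{theo}

\begin{theo}[{\cite[Theorem 5.2.1 and Proposition 5.3.1]{Ked07}}]\label{open:t}
Let $U_0\subseteq X_0$ be a dense open. Restriction of overconvergent isocrystals from $X_0$ to $U_0$ is fully faithful, and every overconvergent subisocrystal of $\calE^\dagger|_{U_0}$ is the restriction of an overconvergent subisocrystal of $\calE^\dagger$.
\end{theo}

Since ranks are constant on $X_0$, an inclusion between two subobjects of a convergent or overconvergent isocrystal can be checked on $U_0$. In particular, so can the stability of a subobject under a Frobenius structure or an $L$-structure. Hence Theorem \ref{open:t} also holds with these structures, and an irreducible overconvergent $F$-isocrystal stays irreducible on $U_0$.

\begin{nota}\label{rings:n}
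Fix a finite \'etale morphism $U_0\to\Aff^d_{\Fq}$ as in Theorem \ref{cover:t} and a finite extension $L/K$. The morphism lifts to a finite \'etale algebra over the unit ball $W[t_1,\dots,t_d]^\dagger$ of $R^\dagger$. This algebra is a Monsky--Washnitzer lift of $U_0$, and $\sigma$ extends uniquely to a Frobenius lift on it (see \cite{Ete02}). Let $A^\dagger$ be its tensor product with $L$ over $W$, with $\sigma$ acting $L$-linearly, and put $A:=A^\dagger\otimes_{R^\dagger}R$. The ring $A^\dagger$ is noetherian by \cite{Ful69}, and it is a domain because $U_0$ is geometrically integral.

The relative Frobenius of an \'etale morphism is an isomorphism, so $\sigma$ induces an isomorphism $R^\dagger\otimes_{\sigma,R^\dagger}A^\dagger\iso A^\dagger$. Consequently, the trace $\Tr:A^\dagger\to R^\dagger$ and its extension $\Tr:A\to R$ commute with $\sigma$. The trace pairing of a finite \'etale algebra is perfect. Thus, for every $A$-module $P$, we have a bijection
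\begin{equation}\label{trace:e}
\Hom_A(P,A)\iso\Hom_R(P,R),\qquad g\mapsto\Tr\circ g,
\end{equation}
and similarly for $A^\dagger$ and $R^\dagger$.
\end{nota}

\subsubsection{}\label{dictionary:ss}
An overconvergent $F$-isocrystal with $L$-structure on $U_0$ is the same as a finite $A^\dagger$-module $M^\dagger$ with an integrable connection and a $\sigma$-linear map $\varphi$ inducing a horizontal isomorphism $\sigma^*M^\dagger\iso M^\dagger$. Convergent $F$-isocrystals have the same description over $A$, and the convergent object underlying $M^\dagger$ is $M=M^\dagger\otimes_{A^\dagger}A=M^\dagger\otimes_{R^\dagger}R$. Over both rings, a finite module with a connection is projective. For these facts, see \cite[\S 2.5]{Ber96} and \cite[\S 2]{Ked22}. We write $\nabla_i$ for the action of $\partial/\partial t_i$ through the connection.

By restriction of scalars, $M^\dagger$ is a Frobenius module over $R^\dagger$. The space $M_\Omega$ of \S\ref{slopes:ss} is the direct sum of the fibres of the $F$-isocrystal at the $\Omega$-points of $U_0$ above the geometric generic point $\Spec(\Omega)\to\Aff^d_{\Fq}$. Hence, up to multiplicity, the generic slopes of the Frobenius module are those of the $F$-isocrystal.

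We write $M^{\dagger\vee}:=\Hom_{A^\dagger}(M^\dagger,A^\dagger)$ for the dual object, and we extend its elements to $A$-linear forms on $M$.

\begin{lemm}\label{perp:l}
Let $M^\dagger$ be as in \S\ref{dictionary:ss} and let $N\subseteq M$ be a convergent subobject. Then
$$N^\perp:=\{g\in M^{\dagger\vee}\ :\ g|_N=0\}$$
is an overconvergent subobject of $M^{\dagger\vee}$. If $M^\dagger$ is irreducible and $N\neq0$, then $N^\perp=0$.
\end{lemm}
\begin{proof}
The restriction map $M^{\dagger\vee}\to\Hom_A(N,A)$ is $A^\dagger$-linear and commutes with $\varphi$ and the $\nabla_i$. Its kernel $N^\perp$ is therefore a finite $A^\dagger$-module stable under these operators. It is a direct summand, as the quotient has a connection. Hence $\sigma^*N^\perp\to N^\perp$ is a horizontal injection between projective modules of the same rank. The cokernel has a connection and rank $0$, so it vanishes. This proves the first assertion.

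The module $M^{\dagger\vee}$ generates $\Hom_A(M,A)$ over $A$, and $M$ is projective. Thus $N\neq0$ implies $N^\perp\neq M^{\dagger\vee}$. The second assertion follows, because the dual of an irreducible object is irreducible.
\end{proof}

\subsection{Proof of the main theorem}

\begin{theo}\label{main:t}
Let $\calE_0^\dagger$ be an irreducible $\Qpbar$-linear overconvergent $F$-isocrystal on $X_0$, and let $\calF_0\subseteq\calE_0$ be a subobject of minimal slope such that $\Hom(\calF,\calO_{X_0})\neq0$. Then $\calE^\dagger\simeq\calO_{X_0}^\dagger$. In particular, $\calE_0^\dagger$ has rank $1$ and $\calF_0=\calE_0$.
\end{theo}
\begin{proof}
Let $\Phi$ be the Frobenius structure of $\calF_0$. The map $f\mapsto F^*f\circ\Phi^{-1}$ is an injective linear endomorphism of the non-zero finite-dimensional $\Qpbar$-vector space $\Hom(\calF,\calO_{X_0})$. Let $f$ be an eigenvector, with eigenvalue $\alpha\neq 0$. After twisting $\calE_0^\dagger$ by $\alpha$, we may assume that $f$ commutes with Frobenius, where $\calO_{X_0}$ has its canonical Frobenius structure. Then $\calF_0$ has a non-zero quotient of slope $0$. Since $\calF_0$ is of minimal slope, the generic slopes of $\calE_0$ are non-negative.

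Choose $L$ such that $\calE_0^\dagger$, the subobject $\calF_0$ and $f$ are defined over $L$, and use Notation \ref{rings:n}. Over $U_0$, these data correspond to a module $M^\dagger$, a subobject $N\subseteq M$, and a non-zero horizontal form $f:N\to A$ with $f\circ\varphi=\sigma\circ f$. By Theorem \ref{open:t}, $M^\dagger$ is irreducible.

The module $M/N$ is projective over $A$, hence over $R$, and $\Tr\circ f$ commutes with Frobenius. By Corollary \ref{extension:c}, the form $\Tr\circ f:N\to R$ extends to an overconvergent $R$-linear form on $M$. By \eqref{trace:e} for $A^\dagger$, the extension is $\Tr\circ g$ for some $g\in M^{\dagger\vee}$. By \eqref{trace:e} for $A$, we have $g|_N=f$. It follows that
$$(\nabla_ig)|_N=\nabla_if=0\qquad\text{and}\qquad(\varphi(g)-g)|_N=\varphi(f)-f=0,$$
where $\nabla_i$ and $\varphi$ act on the dual modules. Lemma \ref{perp:l} gives $\nabla_ig=0$ for all $i$ and $\varphi(g)=g$. Thus $g:M^\dagger\to A^\dagger$ is a non-zero morphism between irreducible overconvergent $F$-isocrystals on $U_0$, so it is an isomorphism. By Theorem \ref{open:t}, it extends to an isomorphism $\calE^\dagger\iso\calO_{X_0}^\dagger$.
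\end{proof}

\begin{rema}
The two hypotheses play separate roles. The minimality of the slope bounds the matrices $B_k$, and so produces the overconvergent extension $g$. The irreducibility makes $g$ horizontal. For reducible objects there may be no horizontal extension, as the example in \cite[Remark 3.2.2]{AD} shows.
\end{rema}

\section{Some consequences of the method}\label{further:s}

\subsection{The conjecture of Kedlaya}
The next statement is a form, over finite fields, of the theorem on $\dagger$-hulls, \cite[Theorem 4.1.3]{Dad23}. For curves, that theorem is essentially \cite[Proposition 6.1]{Tsu23}.

\begin{theo}[Tsuzuki, D'Addezio]\label{hull:t}
Let $\calE_0^\dagger$ be an overconvergent $F$-isocrystal on $X_0$, and let $\calF_0$ and $\calG_0$ be subobjects of $\calE_0$, with $\calF_0$ of minimal slope. If $\calF_0\not\subseteq\calG_0$, then there is a proper subobject $\calH_0^\dagger\subsetneq\calE_0^\dagger$ such that $\calG_0\subseteq\calH_0$.
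\end{theo}
\begin{proof}
After a twist, we may assume that $\calF_0$ has slope $0$. For $L$ large enough, $\calE_0^\dagger$, $\calF_0$ and $\calG_0$ correspond over $U_0$ to a module $M^\dagger$ and to subobjects $N,P\subseteq M$ with $N\not\subseteq P$. Since $M/P$ is projective over $R$, there is an $R$-linear form $\lambda:M\to R$ which vanishes on $P$ but not on $N$.

By \S\ref{slopes:ss}, the space $N_\Omega$ has a basis fixed by some $\varphi^s$. One of its vectors $e$ satisfies $\lambda(e)\neq0$. Write $e=\sum_jc_jx_j$, a finite sum with $c_j\in K(\Omega)$ and $x_j\in N$. For every multiple $k$ of $s$,
$$\lambda(e)=\sum_j\sigma^k(c_j)\,\lambda(\varphi^k(x_j)).$$
Hence there are $x\in N$ and $c>0$ such that $|\lambda(\varphi^k(x))|\geq c$ for infinitely many $k$.

For each $k$, pick a monomial $t^u$ whose coefficient in $\lambda(\varphi^k(x))$ has the largest absolute value. Let $\tau_k$ be the monomial with exponents less than $q^k$ such that the exponents of $\tau_kt^u$ are divisible by $q^k$. The resulting forms $\lambda_k$ of Proposition \ref{limit:p} vanish on $P$ and satisfy $|\lambda_k(x)|=|\lambda(\varphi^k(x))|$. The proposition then gives an overconvergent form $\mu$ which vanishes on $P$ and satisfies $|\mu(x)|\geq c$. By \eqref{trace:e}, we conclude that $P^\perp\neq0$.

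By Lemma \ref{perp:l}, the kernel of the surjection $M^\dagger\to(P^\perp)^\vee$ is a proper subobject of $M^\dagger$, and its extension of scalars to $A$ contains $P$. By Theorem \ref{open:t}, it comes from a subobject $\calH_0^\dagger\subsetneq\calE_0^\dagger$. The inclusion $\calG_0\subseteq\calH_0$ holds on $U_0$, hence on $X_0$.
\end{proof}

\begin{coro}[Tsuzuki, D'Addezio]\label{kedlaya:c}
Let $\calE_{1,0}^\dagger$ and $\calE_{2,0}^\dagger$ be irreducible overconvergent $F$-isocrystals on $X_0$, and let $\calF_{i,0}\subseteq\calE_{i,0}$ be subobjects of minimal slope. Every non-zero morphism of $F$-isocrystals $h:\calF_{1,0}\to\calF_{2,0}$ extends to an isomorphism $\calE_{1,0}^\dagger\iso\calE_{2,0}^\dagger$.
\end{coro}
\begin{proof}
As $h\neq0$, the two minimal slopes agree. Thus $\calF_{1,0}\oplus\calF_{2,0}$ is of minimal slope in $\calE_{1,0}\oplus\calE_{2,0}$, and it is not contained in the graph of $h$. By Theorem \ref{hull:t}, the graph lies in $\calH_0$ for some proper subobject $\calH_0^\dagger$ of $\calE_{1,0}^\dagger\oplus\calE_{2,0}^\dagger$. This sum has length $2$, so $\calH_0^\dagger$ is irreducible. Its two projections are non-zero, hence they are isomorphisms, and $\calH_0^\dagger$ is the graph of the required extension.
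\end{proof}

\subsection{Maximal tori}
An $\overline{\mathbb F}_q$-point $\tilde x$ of $X_0$ defines compatible fibre functors on our categories. We write $\langle-\rangle$ for the Tannakian subcategory generated by an object and $G(-)$ for its Tannakian group. Then $G(\calE_0)$ and $G(\calE^\dagger)$ are closed subgroups of $G(\calE_0^\dagger)$, and both contain $G(\calE)$. Up to isomorphism, these inclusions do not depend on $\tilde x$.

An $F$-isocrystal is \textit{constant} if it is pulled back from $\Spec(\Fq)$, in which case it is overconvergent. We need two formal properties from \cite[Appendix A]{Dad20}. First, $G(\calE^\dagger)$ is normal in $G(\calE_0^\dagger)$. Second, $G(\calE)$ is the subgroup of $G(\calE_0)$ which acts trivially on the fibres of the constant objects of $\langle\calE_0\rangle$.

The following result is \cite[Theorem 1.3.2]{AD}. In its deduction from Theorem \ref{hull:t}, the addition of a constant summand is borrowed from \cite{AD}, and the use of Chevalley's theorem from \cite{Dad23}.

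\begin{theo}[Ambrosi--D'Addezio]\label{tori:t}
For every overconvergent $F$-isocrystal $\calE_0^\dagger$ on $X_0$, some maximal torus of $G(\calE^\dagger)$ lies in $G(\calE)$.
\end{theo}
\begin{proof}
Shrinking $X_0$ leaves $G(\calE^\dagger)$ unchanged by Theorem \ref{open:t}, and it replaces $G(\calE)$ with a subgroup. By \cite[Theorem 3.12 and Corollary 4.2]{Ked22}, we may thus assume that $\calE_0$, and hence every object of $\langle\calE_0\rangle$, has constant Newton polygon and admits a slope filtration.

By noetherianity, $G(\calE)$ is the kernel of the action of $G(\calE_0)$ on the fibre of a single constant object $\calC_0\in\langle\calE_0\rangle$. We replace $\calE_0^\dagger$ with $\calE_0^\dagger\oplus\calC_0^\dagger$, which changes neither $G(\calE_0)$ nor the inclusion $G(\calE)\subseteq G(\calE^\dagger)$. Since $G(\calE^\dagger)$ acts trivially on the fibre of $\calC_0^\dagger$, we now have
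$$G(\calE)=G(\calE_0)\cap G(\calE^\dagger).$$
By the conjugacy of maximal tori, every maximal torus of $G(\calE_0^\dagger)$ contains one of the normal subgroup $G(\calE^\dagger)$. So it suffices to find a maximal torus of $G(\calE_0^\dagger)$ inside $G(\calE_0)$.

The fibres at $\tilde x$ of the objects of $\langle\calE_0^\dagger\rangle$ are graded by slopes, compatibly with morphisms and tensor products. After clearing denominators, this grading defines a cocharacter $\nu$ of $G(\calE_0^\dagger)$. Let $T$ be a maximal torus containing its image.

By Chevalley's theorem, $G(\calE_0)$ is the stabiliser of a line in a representation of $G(\calE_0^\dagger)$, and we may assume that the line generates the representation. These data correspond to an object $\calN_0^\dagger\in\langle\calE_0^\dagger\rangle$ and a rank $1$ subobject $\calL_0\subseteq\calN_0$ which lies in no proper overconvergent subobject. By Theorem \ref{hull:t}, $\calL_0$ contains the first step of the slope filtration of $\calN_0$, hence it is equal to it. The line is therefore a weight space of $\nu$. As $T$ centralises $\nu$, it stabilises the line, so that $T\subseteq G(\calE_0)$.
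\end{proof}

\end{document}
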